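\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathcal B}\newcommand{\D}{\mathcal D}\newcommand{\Lp}{\mathcal L}
\newcommand{\E}{\mathcal E}\newcommand{\Rg}{\mathcal R}\newcommand{\Sm}{\mathcal S}
\newcommand{\ee}{\mathsf e}\newcommand{\kk}{\mathsf k}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[Cycles of Small Order]{Real Semi-topological $K$-theory, Abel's Theorem, and Cycles of Small Order}
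\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suslin's conjecture predicts that the real semi-topological $K$-theory of a smooth projective real variety of dimension $d$ maps onto $KR$-theory in degrees at least $d-1$ and injects in degrees at least $d-2$. We prove that in these ranges every $KR$-class is realized, and every topologically trivial algebraic family is contracted, by holomorphic maps of arbitrarily small order of growth on an affine model. This holds integrally and for every such variety. The same method extends Abel's theorem to all codimensions: an algebraic cycle vanishes in rational Deligne cohomology if and only if it is rationally equivalent to zero through analytic cycles of arbitrarily small order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Heller and Voineagu \cite{HV} construct an Atiyah--Hirzebruch spectral sequence for the real semi-topological $K$-theory of \cite{FW} and use it to study the comparison map
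\begin{equation}\label{comp}
K\R^{sst}_m(X)\longrightarrow KR^{-m}(X(\C))
\end{equation}
of a smooth real variety of dimension $d$. With $\Z/2^k$-coefficients this map is bijective for $m\geq d-1$ and injective for $m=d-2$. Following the complex case \cite{FHW}, they deduce the same range with integer coefficients from Suslin's conjecture on morphic cohomology. The integral statement is known for curves, surfaces and certain varieties with small Chow groups. To our knowledge it is not known for any projective variety with a nonzero holomorphic three-form. The difficulty is to produce algebraic cycles, and Suslin's conjecture already implies Grothendieck's standard conjectures \cite{Be}. Our goal is to show that the missing objects exist once an arbitrarily small amount of transcendence is allowed.

We measure transcendence by the order of growth on an affine variety, as proposed by Griffiths \cite{Gr} and Cornalba--Griffiths \cite{CG}. A projective variety may be replaced by its Jouanolou torsor, which is affine and has the same $K$-theory, Chow groups and homotopy type. In Section \ref{conj} we prove the predicted comparison in this setting (see Theorem \ref{LQ}). Fix any $\epsilon>0$. For $m\geq d-1$, every class in $KR^{-m}(X(\C))$ comes from an $m$-sphere of real holomorphic maps to a Grassmannian of order at most $\epsilon$. For $m\geq d-2$, every sphere of algebraic maps in the kernel of \eqref{comp} stably contracts through such maps.

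In Section \ref{abel} we turn from spheres of cycles to single cycles. Abel's theorem fails in codimension greater than one, by Mumford's theorem on zero-cycles \cite{Mu}. The Bloch--Beilinson conjecture predicts that it survives over number fields. We show in Theorem \ref{Abel} that it holds for every smooth projective complex variety if the rational equivalence is allowed to be an analytic cycle $W$ with
\[
\operatorname{vol}(W\cap\{|z|\leq R\})=O(R^{2\dim W+\epsilon}).
\]
Here the volume carries a logarithmic weight at the two ends of the equivalence. Conversely, an equivalence with any exponent $\epsilon<1$ forces the Abel--Jacobi invariant to be torsion. Thus small order is a real restriction, and it detects exactly the Hodge-theoretic invariants of a cycle. Theorem \ref{AbelKR} gives the existence statement integrally for real vector bundles.

We do not prove Suslin's conjecture itself. By Stoll's theorem \cite{St}, the bound above with $\epsilon=0$ forces $W$ to be algebraic. Mumford's examples therefore show that $\epsilon$ cannot be removed from Theorem \ref{Abel}.

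The proofs rest on Section \ref{oper}, where we study the algebraic $K$-theory of $X$ with coefficients in the Schatten ideal $\Lp^p$. For large $p$ an algebraic bundle retains only its topological class. As $p\to0$, the obstructions to improving summability become Hodge cohomology groups, and they vanish in the ranges above. This yields polynomial families of Fredholm operators with errors in $\Lp^p$. Because $X$ is smooth and proper, their degree $\delta$ can be bounded independently of $p$. A random perturbation of such a family has a kernel of order at most $14\delta p$.

Several ingredients come from earlier work. The relation between the $K$-theory of operator ideals and algebraic cyclic homology is due to Wodzicki \cite{Wo} and Corti\~nas--Thom \cite{CT}. Bloch--Esnault--Kerz \cite{BEK} use cyclic homology in a similar way to lift $K$-classes to formal deformations. The degree bound is a variant of Carlsson's theorem on infinite products \cite{Ca} (see also \cite{Ef}). The idea that an analytic form of $K$-theory should agree with Deligne cohomology is due to Clausen and Scholze. Our calculation of Hochschild homology, in Appendix \ref{app}, adapts their use of multiplication by $2$ on the Breen--Deligne resolution \cite{Sch}.

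\subsection{Notation}
Complex varieties are regarded as particular real varieties. For these, $X(\C)$ is two copies of the usual complex manifold and $KR$ is complex $K$-theory. The letters $S,S'$ denote closed smooth manifolds with trivial involution. A class on a pointed manifold is \emph{reduced} if it vanishes at the base point. Algebraic $K$-theory is nonconnective. The theories $HH,HC,HN,HP$ are taken over $\Q$ unless another base is shown.

Hilbert spaces are real and separable, and are complexified when we evaluate at complex points. We write $\B$ for the bounded operators on an infinite-dimensional Hilbert space $H$, and $\Lp^p$ for those whose singular values lie in $\ell^p$. For $p\leq1$ the function $\|\cdot\|_p^p$ is subadditive.

For a quasi-Banach space $E$, let $E(S)$ be the space of series $\sum\varepsilon_\nu x_\nu$ in the Laplace eigenfunctions $\varepsilon_\nu$ of $S$, with rapidly decreasing coefficients $x_\nu\in E$. A subset is \emph{bounded} if the decrease is uniform. For a Banach space, $E(S)=C^\infty(S,E)$. In general $E(S)$ contains every rapidly decreasing combination of a bounded sequence, so products and pullbacks are defined as usual.

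A map of systems indexed by $p\to0$ is a \emph{pro-isomorphism} if its kernel and cokernel are pro-zero. The letter $C$ denotes constants independent of the radius $R$.

\section{$K$-theory with Operator Coefficients}\label{oper}

In this section $X$ is a connected smooth projective real variety of dimension $d\geq1$. We prove the comparison theorems with operator coefficients and then bound the degrees of the operators which occur.

\subsection{Cyclic homology}
Let
\[
\D_p=\{(a,b)\in\B\times\B : a-b\in\Lp^p\}.
\]
This ring contains $\B$ diagonally. By Milnor patching, a finitely generated projective $\D_p$-module is a triple $(H_0,H_1,\phi)$ of two Hilbert spaces and an isomorphism modulo $\Lp^p$ between them. The triple $(\R,0,0)$ defines a nonunital homomorphism $\iota:C^\infty(S)\to\D_p(S)$.

For $p\leq1$ the formula $\tau(a,b)=\tr(a-b)$ is a trace on $\D_p$. Sending $a_0\otimes\dots\otimes a_n$ to $\tau(a_0(s_0)\cdots a_n(s_n))$ maps the cyclic module of $\D_p(S)$ to the continuous cyclic module $[n]\mapsto C^\infty(S^{n+1})$. The Hochschild homology of the latter is $\Omega^*(S)$, with Connes' operator given by the de Rham differential \cite{Co}. The following is proved in Appendix \ref{app}.

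\begin{proposition}\label{HH}
\begin{enumerate}
\item $HH_j(\D_p(S))=0$ for $j<p-1$.
\item For each $j$, the map $\tau:\{HH_j(\D_p(S))\}_{p\to0}\to\Omega^j(S)$ is a pro-isomorphism.
\end{enumerate}
\end{proposition}

For a real algebra $\Rg$, write $K(X;\Rg)$, $HC(X;\Rg)$, and so on, for the invariants of the dg category $\Perf(X)\otimes_\R\Rg$. They satisfy Zariski descent in $X$. They vanish for $\Rg=\B(S)$ by the Eilenberg swindle.

Write $HC^c(X;S)$ and $HP^c(X;S)$ for the cyclic theories of the tensor product of the mixed complex of $X/\R$ with the continuous mixed complex of $C^\infty(S)$. By \cite{We} and Hodge degeneration, the first factor is equivalent to its homology. This homology is finite-dimensional and lies in degrees $[-d,d]$. Hence, naturally in $S$,
\begin{equation}\label{HCc}
HC^c_n(X;S)=\bigoplus_{0\leq j\leq n+d}HH_{n-j}(X/\R)\otimes
\Bigl(\frac{\Omega^j(S)}{d\Omega^{j-1}(S)}\oplus H^{j-2}(S)\oplus H^{j-4}(S)\oplus\cdots\Bigr).
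\end{equation}
The image of $HP^c$ consists of the classes represented by closed forms. We fix $p_0=2d+2$.

\begin{lemma}\label{seq}
The map $\tau:\{HC_n(X;\D_p(S))\}\to HC_n^c(X;S)$ is a pro-isomorphism. For $p\leq1$ there is an exact sequence, natural in $p$ and $S$,
\[
HC_{-1}(X;\D_p(S))\xrightarrow{\partial}K_0(X;\D_p(S))\to K_0(X;\D_{p_0}(S))\to HC_{-2}(X;\D_p(S)).
\]
Its last map factors through $HP_0(X;\D_p(S))$.
\end{lemma}
\begin{proof}
Let $C_\bullet$ denote the Hochschild simplicial module over $\Q$. For an affine open $\operatorname{Spec}A\subseteq X$ we have
\[
C_\bullet(A\otimes_\R\Rg)=C_\bullet(A)\otimes_{C_\bullet(\R)}C_\bullet(\Rg),
\]
and $C_\bullet(A)$ is degreewise free over $C_\bullet(\R)$. Proposition \ref{HH} and the Tor spectral sequence give the pro-isomorphism for $HH$ on affine opens. A cover by $d+1$ affines and Connes' exact sequence give it for $HC$ on $X$. The same argument shows that $HC_n(X;\D_{p_0}(S))=0$ for $n\leq0$.

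The map $\D_p(S)\to\D_{p_0}(S)$ is the identity on the common ideal $\Lp^p(S)\times0$. Modulo this ideal it is a section of a nilpotent extension of $\B(S)$. On $\Q$-algebras, both $HP$ and $\fib(K\to HN)$ are nil-invariant \cite{Go1,Go2} and satisfy excision \cite{CQ,Cor}. They therefore take this map to an equivalence. Writing only the exponent, we obtain
\[
\fib(K_p\to K_{p_0})\simeq\fib(HN_p\to HN_{p_0})\longrightarrow\fib(HN_p\to HP_{p_0})\simeq\Sigma HC_p .
\]
The middle arrow has cofiber $\Sigma HC_{p_0}$, so it is bijective on $\pi_0$ and $\pi_{-1}$.
\end{proof}

\subsection{The Dolbeault functor}
Let $\Sm$ be the real algebra of smooth functions $X(\C)\to\C$ which commute with conjugation. Then $K_0(\Sm(S))=KR^0(X(\C)\times S)$, and there is a restriction functor $\res:\Perf(X)\to\Perf(\Sm)$. Taking the index of the gluing operators of a family of triples defines
\[
\ind:K_0(X;\D_p(S))\to KR^0(X(\C)\times S).
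\]
The next statement is a form of Poincar\'e duality in $K$-theory.

\begin{proposition}\label{dolb}
There is a functor $I:\Perf(\Sm(S))\to\Perf(X)\otimes\D_{p_0}(S)$, natural in $S$, such that $I\circ\res$ and $\iota$ induce homotopic maps on $K$, $HN$ and $HP$, compatibly with Chern characters. Moreover $\ind\circ I$ is the identity of $KR^0(X(\C)\times S)$.
\end{proposition}
\begin{proof}
Let $M$ be a vector bundle on $X$ and choose conjugation-invariant metrics. Let $\mathsf H^j(M)$ be the real part of the Sobolev space of $M$-valued $(0,j)$-forms with $d-j$ derivatives. Put $h=\bar\partial^*G$, where $G$ is Green's operator. Then $(\bar\partial+h)^2=1$ modulo finite rank, so we have a triple
\[
\Psi(M)=(\mathsf H^{even}(M),\mathsf H^{odd}(M),\bar\partial+h).
\]
The principal symbols of $\bar\partial$ and $h$ act as the identity on the factor $M$. Operators of lower order lie in $\Lp^{p_0}$, because $p_0>2d$. Thus $\Sm$ acts continuously on $\Psi(\mathcal O)$, and $\Psi(M)=\res(M)\otimes_{\Sm}\Psi(\mathcal O)$. This extends $\Psi$ to a functor $\Perf(\Sm(S))\to\Perf(\D_{p_0}(S))$.

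The bundles without higher cohomology form an exact category with derived category $\Perf(X)$. For such $M$, put $Z^j=\ker\bar\partial\subseteq\mathsf H^j$. The subspace $\mathsf H^0\oplus\dots\oplus\mathsf H^{j-1}\oplus Z^j$ is stable under $\bar\partial$, under $h$, and under maps of algebraic bundles. It defines an exact subfunctor $\Psi_j\subseteq\Psi$ which is a direct summand on each object. We have $\Psi_0=\iota H^0(X,-)$. The quotient $\Psi_{j+1}/\Psi_j$ is glued by the natural isomorphism $\bar\partial:\mathsf H^j/Z^j\to Z^{j+1}$ or by its inverse, so it factors through $\Perf(\B)$. By additivity, $\Psi\circ\res$ and $\iota R\Gamma$ induce homotopic maps on our invariants. This remains true after tensoring with $\Perf(X)\otimes C^\infty(S)$.

Let $\Delta:X\to X\times X$ be the diagonal and define
\[
I(M)=(1\otimes\Psi)\bigl((1\otimes\res)\mathcal O_\Delta\otimes_\Sm M\bigr).
\]
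Then $I\circ\res=(1\otimes\Psi\res)\Delta_*$. The first assertion follows because $(1\otimes R\Gamma)\Delta_*$ is the identity.

The class $\ind I(M)$ is the image of $[\mathcal O_\Delta]\cdot pr_2^*M$ under the family index along the second factor. In $KR$-theory this product equals $[\mathcal O_\Delta]\cdot pr_1^*M$. Hence $\ind I(M)=M\cdot\ind I(1)=M$.
\end{proof}

\subsection{Comparison theorems}
We recall Karoubi's form of the Abel--Jacobi map \cite{Ka}. Let $\mathcal F=\fib(K(X)\to K(\Sm))$. The map from $HP(X/\R)$ to the continuous theory $HP^c(\Sm)$ is an equivalence, since both compute de Rham cohomology. The Chern character therefore gives
\begin{equation}\label{rel}
\pi_0\mathcal F\to\pi_0\fib\bigl(HN(X/\R)\to HP^c(\Sm)\bigr)=HC_{-1}(X/\R)=\bigoplus_qH^{2q-1}_{dR}(X)/F^q.
\end{equation}
Suppose that $\xi\in K_0(X)$ vanishes in $KR^0(X(\C))$. The images of its lifts to $\pi_0\mathcal F$ form a coset $\Phi(\xi)$ of the image of $KR^{-1}(X(\C))$.

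\begin{lemma}\label{AJ}
Suppose that $X$ is complex and that $ch(\xi)$ vanishes in the Deligne cohomology $\bigoplus_q H^{2q}_{\mathrm{Del}}(X,\Q(q))$. Then some positive multiple of $\xi$ is topologically trivial and is killed by $\Phi$.
\end{lemma}
\begin{proof}
Write $\xi=f^*\eta$, where $f:X\to G$ is a map to a product of Grassmannians. By the exact sequence of $f$ in Deligne cohomology, each $ch_q(\eta)$ lifts to a rational class in $F^qH^{2q}(G,X)$. After passing to a multiple, these classes form the Chern character of a lift $\tilde\eta$ of $\eta$ to relative topological $K$-theory. This lift trivializes $\res\xi$ and so gives an element of $\pi_0\mathcal F$. By naturality, the boundary map
\[
HC_{-1}(X/\R)\to\bigoplus_qH^{2q}(G,X)/F^q
\]
sends its image under \eqref{rel} to $\pm ch(\tilde\eta)=0$. The boundary map is injective because $G$ has no odd cohomology.
\end{proof}

\begin{theorem}\label{opcomp}
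Let $0<p\leq1$ and $m\geq1$.
\begin{enumerate}
\item If $m\geq d-1$, every reduced $\alpha\in KR^0(X(\C)\times S^m)$ is the index of an element of $K_0(X;\D_p(S^m))$.
\item Let $m\geq d-2$ and let $\xi\in K_0(X;C^\infty(S^m))$ be reduced, with $\res\xi=0$. Then some element of $K_0(X;\D_p(S^m\times S^1))$ restricts to $\iota\xi$ at the angle $\theta=0$ and to $0$ at $\theta=\pi$.
\item If $\xi\in K_0(X)$ satisfies $\res\xi=0$ and $\Phi(\xi)=0$, then $\iota\xi=0$ in $K_0(X;\D_p)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{seq}, $\tau$ identifies $\lim_pHC_n(X;\D_p(S))$ with $HC^c_n(X;S)$.

(1) The obstructions to lifting $I(\alpha)$ to $\D_p(S^m)$ are compatible as $p$ varies. They define a reduced element of $HC_{-2}^c(X;S^m)$ in the image of $HP^c$. By \eqref{HCc} this element involves only the groups $\tilde H^i(S^m)$ with $i\leq d-2$, so it is zero. Any lift has index $\alpha$.

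(2) Choose a trivialization of $\res\xi$. By Proposition \ref{dolb} it gives a trivialization of $\iota\xi$ over $\D_{p_0}(S^m)$. Hence there is $\nu\in HC^c_{-1}(X;S^m)$ with $\partial\nu=\iota\xi$ for every $p$. Subtracting its value at the base point, we may take $\nu$ reduced. The summands $\tilde H^i(S^m)$ of \eqref{HCc} now have $i\leq d-3$ and vanish. So $\nu$ is represented by differential forms in the summands $\Omega^j/d\Omega^{j-1}$. Multiply these forms by $(1+\cos\theta)/2$ and apply $\partial$.

(3) Choose a lift of $\xi$ to $\pi_0\mathcal F$ which is killed by \eqref{rel}, and form $\nu$ as in (2). By construction, $\nu$ is the image of this lift under the maps of fibers induced by
\[
[K(X)\to K(\Sm)]\xrightarrow{ch}[HN(X/\R)\to HP(\Sm/\R)]\xrightarrow{(1,\tau I)}[HN(X/\R)\to HP(X/\R)].
\]
Here $\tau$ is extended from $\D_1$ to $\D_{p_0}$ by the equivalence on $HP$. This extension is Connes' character of a finitely summable Fredholm module, and it is represented by a continuous cocycle \cite[Part I]{Co}. The map $\tau I$ multiplies by the Chern character of $(1\otimes\res)\mathcal O_\Delta$ and then applies this character to the factor $\Sm$. Hence it factors through $HP^c(\Sm)$. It follows that $\nu$ depends only on the image of the lift under \eqref{rel}, and so $\nu=0$.
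\end{proof}

\subsection{A bound on the degree}
On an affine variety, one can improve summability at the cost of raising the degree of the polynomials involved. The next lemma is what allows us to avoid that cost.

\begin{lemma}\label{prod}
Let $\Rg_i$ be real algebras with $\Rg_i^2\cong\Rg_i$ as right modules, and put $\Rg=\prod\Rg_i$. Then $K_0(X;\Rg)\to\prod K_0(X;\Rg_i)$ is bijective.
\end{lemma}
\begin{proof}
Call a quasi-coherent $\mathcal O_X\otimes\Rg$-module a \emph{bundle} if it is locally finitely generated projective. Every quasi-coherent module is a quotient of a sum of modules $\mathcal O(-j)\otimes\Rg$. As in \cite[2.3.1, 3.9]{TT}, it follows that $K_0(X;\Rg)$ is the Grothendieck group of the exact category of bundles. The same holds for each $\Rg_i$.

Choose a vector bundle $G$ generating $\Perf(X)$ and put $\Lambda=R\mathrm{End}(G)$. The functor $R\mathrm{Hom}(G,-)$ identifies our category with the perfect $\Lambda\otimes\Rg$-modules. Since $\Lambda$ is smooth and proper, these are exactly the modules which are perfect over $\Rg$.

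Let $M_i$ be bundles over the $\Rg_i$. The \v Cech complex shows that $R\mathrm{Hom}(G,M_i)$ has Tor-amplitude in $[0,d]$. It is therefore equivalent to a complex of direct summands of $\Rg_i$ in these degrees. The product over $i$ is then perfect over $\Rg$, and it has the given components. This proves surjectivity.

Every bundle over $\Rg$ is, in this sense, the product of its components. Suppose that $[M_i]=[M_i']$ for all $i$. By Heller's criterion there are exact sequences of bundles
\[
0\to A_i\to M_i\oplus N_i\to B_i\to0,\qquad0\to A_i\to M'_i\oplus N_i\to B_i\to0 .
\]
Their products are exact triangles of perfect modules, and they give $[M]=[M']$.
\end{proof}

\begin{definition}
Let $U\subseteq\A^N_\R$ be a smooth closed subvariety with coordinate ring $A$, and let $\delta\geq1$. A \emph{Fredholm family of type $(\delta,p)$} on $U\times S$ is an element $F\in A\otimes\B(S)$ for which there is $F'\in A\otimes\B(S)$ such that
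\[
P=F'F-1\quad\text{and}\quad P'=FF'-1
\]
lie in $A\otimes\Lp^p(S)$, and $F,F',P,P'$ all have degree at most $\delta$ in the coordinates of $\A^N$.
\end{definition}

Let $\ee\in M_n(A\otimes C^\infty(S))$ be an idempotent and let $\mathrm{sh}$ be the backward shift on $\ell^2$. Put
\[
F_\ee=\ee\otimes\mathrm{sh}+(1-\ee)\otimes1 .
\]
This operator on $\R^n\otimes\ell^2\cong H$ has a polynomial right inverse, and its kernel is the image of $\ee$.

\begin{proposition}\label{fred}
Let $U\to X$ be a morphism and let $r$ be sufficiently large. In each case of Theorem \ref{opcomp} there is a $\delta$ such that for every $p=1/i$ there is a Fredholm family of type $(\delta,p)$ and index $r$, as follows.
\begin{enumerate}
\item It is defined on $U\times S^m$ and has index bundle $\alpha|_U+r$.
\item It is defined on $U\times S^m\times S^1$ and equals $F_\ee$ at $\theta=0$ and $F_{\ee_0}$ at $\theta=\pi$.
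\item It is defined on $U\times\A^1$ and equals $F_\ee$ at $t=1$ and $F_{\ee_0}$ at $t=0$.
\end{enumerate}
Here $\xi|_U=[\ee]-[\ee_0]$, with $\ee_0$ constant of rank $r$.
\end{proposition}
\begin{proof}
Put $\Rg=\prod_i\D_{1/i}(S)$ and $\mathcal Q=\prod_i\B(S)/\Lp^{1/i}(S)$. By Lemma \ref{prod}, the conclusions of Theorem \ref{opcomp} hold over $\Rg$. The ring $A\otimes\prod_i\B(S)$ has trivial $K$-theory, so Milnor's exact sequence gives
\[
K_1(A\otimes\mathcal Q)\cong K_0(A\otimes\Rg).
\]
We normalize the sign so that $F_\ee$ corresponds to $\iota[\ee]$.

In cases (1) and (2), add $\iota(r)$ to the class of Theorem \ref{opcomp} and represent the sum by $g\in GL(A\otimes\mathcal Q)$. In case (2) the two restrictions of $g$ differ from $F_\ee$ and $F_{\ee_0}$ by products of elementary matrices. We remove these differences by multiplying the off-diagonal entries by bump functions on $S^1$. In case (3) we have $F_\ee=\prod_j(1+x_j)F_{\ee_0}$ over $A\otimes\mathcal Q$, with each $1+x_j$ elementary. We take $g=\prod_j(1+tx_j)F_{\ee_0}$.

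Lift $g$ and $g^{-1}$ to $\prod_i\B(S)$, giving the lift of $g$ the prescribed restrictions, and absorb the matrix size into $\B$. The two lifts are polynomials of some finite degree. Their $i$-th components are the required $F$ and $F'$.
\end{proof}

\section{Conjectures and Comparisons in Small Order}\label{conj}

In this section we convert Fredholm families into holomorphic maps to finite-dimensional Grassmannians and prove the main comparison theorem. The algebraic statement which serves as our model is the following. It is deduced from Suslin's conjecture in \cite[Section 3]{HV}.

\begin{conjecture}[Integral Lichtenbaum--Quillen conjecture]
For a smooth projective real variety of dimension $d$, the map \eqref{comp} is surjective for $m\geq d-1$ and injective for $m\geq d-2$.
\end{conjecture}

Let $\Gr$ be a Grassmannian of $r$-planes, and let $\Omega$ be the Fubini--Study form of its Pl\"ucker embedding.

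\begin{definition}
Let $V\subseteq\C^N$ be a smooth closed algebraic subvariety. A holomorphic map $\gamma:V\to\Gr$ has \emph{order at most $\rho$} if there is a smooth function $u$ on $V$ with
\[
\gamma^*\Omega\leq dd^cu,\qquad|u(z)|\leq C(1+|z|)^\rho .
\]
A \emph{family} of order at most $\rho$ is a smooth family of such maps, over a compact manifold with boundary, with a common constant $C$. It is \emph{real} if it commutes with conjugation. Its \emph{class} is that of the pullback of the tautological bundle, minus $r$.
\end{definition}

For an algebraic map one can take $u=O(\log(2+|z|))$, by the Nullstellensatz. Algebraic maps therefore have order at most $\rho$ for every $\rho>0$.

In the next two theorems $X$ is a connected smooth projective real variety of dimension $d\geq1$, and $U\to X$ is any morphism from a smooth closed subvariety $U\subseteq\A^N_\R$. The main example is a Jouanolou torsor. We fix $\epsilon>0$.

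\begin{theorem}\label{LQ}
Let $m\geq1$.
\begin{enumerate}
\item If $m\geq d-1$, every element of $KR^{-m}(X(\C))$ pulls back to the class of a real family $U(\C)\times S^m\to\Gr$ of order at most $\epsilon$.
\item Suppose that $m\geq d-2$ and that $\beta\in K\R_m^{sst}(X)$ vanishes in $KR^{-m}(X(\C))$. Then there is a real family $U(\C)\times S^m\times[0,1]\to\Gr$ of order at most $\epsilon$ which is constant at one end and is a family of algebraic maps representing $\beta|_U$ at the other.
\end{enumerate}
\end{theorem}

The omitted case $m=0$ concerns only curves and surfaces, where the conjecture is known \cite{HV}.

\begin{theorem}\label{AbelKR}
Suppose that $\xi\in K_0(X)$ vanishes in $KR^0(X(\C))$ and that $\Phi(\xi)=0$. Then there is a real holomorphic map $\gamma:U(\C)\times\C\to\Gr$ of order at most $\epsilon$ such that $\gamma(-,0)$ is constant and $\gamma(-,1)$ is algebraic, with class $\xi|_U$ in $K_0(U)$.
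\end{theorem}

Both theorems will follow from the next proposition. Write $V_R$ for the set of points of $U(\C)\times S$ whose first coordinate has norm at most $R$.

\begin{proposition}\label{random}
Let $F$ be a Fredholm family on $U\times S$ of type $(\delta,p)$, with $p\leq1$, and of index $r>2N+\dim S$. Let $f$ be a real polynomial of degree at most $\delta$ or a smooth real function on $S$. Assume that for some $a$ and all large $R$, the operator $F(z)$ has a right inverse of norm at most $R^a$ whenever $z\in V_R$ and $|f(z)|\leq R^{-a}$.

Then there are constant real operators $\Xi\in\Lp^p$ and $L:H\to\R^{3r}$ such that $T=F+f\Xi$ is everywhere surjective, $L$ is injective on $\ker T$, and $\gamma=L(\ker T)$ is a real family of order at most $14\delta p$.
\end{proposition}
\begin{proof}
\emph{Choice of basis.} Expand $P,P',F'$ as sums $\sum g_\nu(z)a_\nu$, with $|g_\nu|\leq R^\delta$ on $V_R$ and with rapidly decreasing coefficients $a_\nu$. We construct an orthonormal basis $e_1,e_2,\dots$ of $H$ in stages. At stage $j$, enlarge the span to contain the following vectors: the $j$-th vector of some fixed basis; the first $j$ left singular vectors of the first $j$ coefficients of $P$ and $P'$; and the images of $e_1,\dots,e_j$ under the first $j$ coefficients of $F'$. The span then has dimension at most $4j^2$.

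Let $\pi_n$ be the projection onto $H_n=\langle e_1,\dots,e_n\rangle$. On $V_R$ we get, for every $l$,
\[
\|(1-\pi_n)P\|+\|(1-\pi_n)P'\|\leq CR^\delta n^{-1/(2p)},\qquad\|(1-\pi_{4n^2})F'\pi_n\|\leq C_lR^\delta n^{-l}.
\]
From now on $R$ is large and $n=\lceil R^{3\delta p}\rceil$. The first bound then tends to zero, and the second is smaller than any power of $R$.

Choose the entries of $\Xi$ and $L$ independently and uniformly in the real intervals $|\Xi_{ij}|\leq2^{-i-j}$ and $|L_{ij}|\leq2^{-j}$. The identities $1=F'F-P$ and $1=F'^*F^*-P'^*$ show that for every such $\Xi$, on $V_R$,
\begin{align}
Tw\in H_n&\ \Longrightarrow\ \|\pi_{4n^2}w\|\geq\|w\|/2,\label{vis}\\
v\perp H_n&\ \Longrightarrow\ \|T^*v\|\geq\|v\|/(CR^\delta).\label{tail}
\end{align}

\emph{Surjectivity.} Let $\sigma(z)=\inf_{\|v\|=1}\|T(z)^*v\|$ and fix $z\in V_R$. For $i\leq n$, let $E_i$ be the common kernel of all rows of $T(z)$ other than the $i$-th. Let $d_i$ be the norm of the $i$-th row on $E_i$. Then $\|T^*v\|\geq d_i|v_i|$, and together with \eqref{tail} this gives
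\[
\sigma(z)\geq e^{-n}\min(1,d_1,\dots,d_n).
\]
The space $E_i$ has dimension greater than $r$ and is independent of the $i$-th row of $\Xi$. Choose an orthonormal $r$-frame in it. By \eqref{vis} and the Cauchy--Binet formula, some $r\times r$ minor of this frame, taken among the first $4n^2$ coordinates, has modulus at least $(8n^2)^{-r}$. Given all other entries of $\Xi$, the condition $d_i\leq\eta$ confines the corresponding $r$ entries of the $i$-th row to a ball of radius $(8n^2)^r\eta/|f(z)|$. Thus, when $|f(z)|\geq R^{-a-1}$,
\begin{equation}\label{ball}
\operatorname{Prob}(\sigma(z)\leq\eta)\leq e^{Cn^2}\eta^r\qquad(0<\eta<e^{-n}).
\end{equation}
When $|f(z)|<R^{-a-1}$, this probability is zero by hypothesis.

The function $\sigma$ is $e^n$-Lipschitz on $V_R$. This set has an $\eta e^{-n}/2$-net with at most $e^{Cn}\eta^{-2N-\dim S}$ points. Apply \eqref{ball} on the net, with $\eta=e^{-C'n^2}$ and $C'$ large, and let $R$ run through the powers of $2$. The Borel--Cantelli lemma shows that for almost every $\Xi$ we have $\sigma\geq e^{-Cn^2}$ on $V_R$ for all large $R$. Fix such a $\Xi$.

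\emph{Injectivity.} Let $w\in\ker T(z)$ be a unit vector. By \eqref{vis}, the probability that $\|Lw\|\leq\eta$ is at most $e^{Cn^2}\eta^{3r}$. An $\eta$-net on the unit sphere of $\ker T(z)\cong\C^r$ then gives the bound \eqref{ball} for the least singular value of $L|_{\ker T(z)}$. The projection $1-T^*(TT^*)^{-1}T$ onto this kernel is $e^{Cn^2}$-Lipschitz. The previous argument therefore applies again. For almost every $L$, this singular value is at least $e^{-Cn^2}$ on $V_R$.

\emph{The potential.} Extend $F'$ by zero to $H\oplus\R^{2r}$, so that its index is $r$. The surjectivity argument with $f=1$ gives a perturbation $T'$ of it with the same lower bound. The Whitehead matrix
\[
\mathsf w=\begin{pmatrix}1&F\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-F'&1\end{pmatrix}\begin{pmatrix}1&F\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
is congruent to $F\oplus F'$ modulo $\Lp^p$, and its inverse has degree at most $3\delta$. So $\Theta=\mathsf w^{-1}(T\oplus T')$ differs from the projection $H^2\oplus\R^{2r}\to H^2$ by an operator of $\Lp^p$-norm at most $CR^{4\delta}$. The eigenvalues $\lambda$ of $\Theta\Theta^*$ satisfy $\sum|\lambda-1|^p\leq CR^{8\delta p}$ and $|\log\lambda|\leq Cn^2$. Therefore
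\[
u=\log\det(\Theta\Theta^*)+\log\det\bigl((L|_{\ker T})^*L|_{\ker T}\bigr)
\]
satisfies $|u|\leq CR^{14\delta p}$ on $V_R$.

For a finite rank holomorphic subbundle $E$ of a Hilbert space, let $\omega_E\geq0$ be $dd^c\log$ of the Gram determinant of a holomorphic frame. Locally choose a constant operator $\ell$ to $\C^{2r}$ which is invertible on $\ker\Theta$. For a holomorphic frame $v$ of $\ker\Theta$, the holomorphic Fredholm determinant of $(\Theta,\ell)$ satisfies
\[
|\det(\Theta,\ell)|^2=\det(\Theta\Theta^*)\,|\det\ell v|^2/\operatorname{Gram}(v).
\]
Hence $dd^c\log\det\Theta\Theta^*=\omega_{\ker T}+\omega_{\ker T'}$. We conclude that $dd^cu=\gamma^*\Omega+\omega_{\ker T'}\geq\gamma^*\Omega$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{LQ} and \ref{AbelKR}]
We first represent $\beta$ by a smooth family. By \cite{FW}, $K\R^{sst}(X)$ is the group completion of the space of real morphisms from $X$ to Grassmannians. This completion is a mapping telescope, since a cyclic permutation of three summands lies in the identity component of $GL_3(\R)$. So $\beta$ is given by a bundle on $X\times Y$, for some real variety $Y$, and a continuous map $S^m\to Y(\R)$. We may take $Y$ affine.

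A cubical hyperresolution presents $Y(\R)$ as a homotopy colimit of manifolds along smooth maps. Our map is therefore homotopic to one which is smooth on each simplex of a triangulation. Precomposing with a map which collapses neighborhoods of the faces makes it smooth. Pulling back the bundle and subtracting its value at the base point gives a reduced $\xi\in K_0(X;C^\infty(S^m))$ with $\res\xi=0$.

Now apply Proposition \ref{fred} with $r$ large and $\delta\geq2$, and choose $p$ with $14\delta p\leq\epsilon$. In its three cases apply Proposition \ref{random} with $f=1$, $f=\sin\theta$ and $f=t(1-t)$ respectively. The hypothesis on $f$ holds because $F_\ee$ and $F_{\ee_0}$ have polynomial right inverses and $F$ has polynomially bounded derivatives. The perturbation is compact, so it preserves the index bundle. Where $f=0$, the map $\gamma$ is obtained by applying a constant matrix to the image of $\ee$ or of $\ee_0$. It is algebraic in the first case and constant in the second.
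\end{proof}

\section{Abel's Theorem}\label{abel}

In this section $X\subseteq\mathbb P^n$ is a connected smooth projective complex variety. Put $Y=X\times\check{\mathbb P}^n$ and let $D\subset Y$ be the incidence divisor. It is a smooth hyperplane section for the Segre embedding. The Jouanolou torsor $\tilde X=Y\setminus D\subseteq\C^N$ is an affine bundle over $X$, and we identify their Chow groups and their cohomology. Let $t$ be the coordinate on the second factor of $\tilde X\times\C$, and let $B_R$ be the ball of radius $R$ in $\C^{N+1}$.

\begin{definition}
An analytic cycle $W$ of dimension $l$ on $\tilde X\times\C$ has \emph{order at most $\rho$} if
\[
\int_{|W|\cap B_R}\lambda\,d\mathrm{vol}=O(R^{2l+\rho}),\qquad\lambda=1+\log^+\frac1{|t(1-t)|},
\]
where $|W|$ is taken with the absolute values of the multiplicities. A class $Z\in CH^q(X)_\Q$ is \emph{trivial in order $\rho$} if there is such a $W$ for which the slices $W(0)$ and $W(1)$ are algebraic and $W(1)-W(0)=mZ$ in $CH^q(\tilde X)_\Q$, for some integer $m\neq0$.
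\end{definition}

The weight $\lambda$ plays the role of the proximity term in Nevanlinna theory. It also excludes components contained in the two slices.

\begin{theorem}\label{Abel}
For $q\geq1$ and $Z\in CH^q(X)_\Q$, the following are equivalent:
\begin{enumerate}
\item $Z$ vanishes in $H^{2q}_{\mathrm{Del}}(X,\Q(q))$; that is, a nonzero multiple of $Z$ is homologous to zero and has Abel--Jacobi invariant zero;
\item $Z$ is trivial in order $\epsilon$ for every $\epsilon>0$;
\item $Z$ is trivial in order $\rho$ for some $\rho<1$.
\end{enumerate}
If $X\subseteq\mathbb P^n$ and $Z$ are defined over $\R$, the cycles $W$ may be taken invariant under conjugation.
\end{theorem}

We use the following form of the Chern--Levine--Nirenberg inequality. Put $\omega=dd^c|z|^2$.

\begin{lemma}\label{CLN}
Let $V\subseteq\C^{N+1}$ be a closed submanifold and $\Theta$ a closed positive current of bidimension $(1,1)$ on $V$. Let $u,v$ be smooth plurisubharmonic functions with $|u|\leq M$ and $v\leq0$ on $V\cap B_{2R}$. Then
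\[
\int_{B_R}|v|\,dd^cu\wedge\Theta\leq2MR^{-2}\int_{B_{2R}}|v|\,\omega\wedge\Theta .
\]
\end{lemma}
\begin{proof}
Let $\psi=2M(|z|^2/R^2-2)$ and let $\tilde u$ be a regularized maximum of $u$ and $\psi$. Then $\tilde u=u$ on $B_R$, and $w=\tilde u-\psi\geq0$ has compact support in $B_{2R}$. The claim follows from
\[
\int|v|\,dd^cw\wedge\Theta=-\int w\,dd^cv\wedge\Theta\leq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Abel}]
Assume (1). By Lemma \ref{AJ} there is $\xi\in K_0(X)$ which satisfies the hypotheses of Theorem \ref{AbelKR} and whose Chern character is a positive multiple of $Z$. Let $\gamma:V=\tilde X\times\C\to\Gr$ be the resulting map, of order at most $\epsilon/(2q)$ and with $r\geq q$. Let $u$ be its potential and put $l=\dim V-q$.

Apply Lemma \ref{CLN} $q$ times, with $v$ decreasing to $\log|t(1-t)|-C\log R$. Since $\tilde X$ has algebraic volume growth, we obtain
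\[
\int_{V\cap B_R}\lambda\,(\gamma^*\Omega)^q\wedge\omega^l\leq CR^{2l+\epsilon/2}\log R .
\]
Let $\Sigma\subset\Gr$ be the Schubert variety representing $c_q$ of the dual tautological bundle. For almost every unitary $g$, the maps $\gamma$, $\gamma(-,0)$ and $\gamma(-,1)$ are transverse to the strata of $g\Sigma$. Put $W_g=\gamma^{-1}(g\Sigma)$. The average of the currents $[g\Sigma]$ is an invariant smooth form, so it is bounded by a multiple of $\Omega^q$. Consequently
\[
\sum_j2^{-j(2l+\epsilon)}\int_{W_g\cap B_{2^j}}\lambda\,d\mathrm{vol}
\]
has finite average over $g$, and almost every $W_g$ has order at most $\epsilon$. We have $W_g(0)=\emptyset$, while $W_g(1)$ is algebraic with rational class $c_q(\xi^\vee)=-(q-1)!\,ch_q(\xi)$. This proves (2). In the real case, use the sum of $W_g$ and its conjugate.

Clearly (2) implies (3). Assume (3) and write $\dim W=k+1$. Discard the components of $W$ on which $t$ is constant. After passing to a multiple, there is a cycle $Z'$ on $Y$ which restricts to $W(1)-W(0)$ and is rationally equivalent to the pullback of $mZ$. The part of $W$ over $0\leq t\leq1$ projects to a locally finite chain $\Gamma$ in $\tilde X$ with boundary $Z'|_{\tilde X}$. Hence $mZ$ is homologous to zero, and $Z'=\partial\Gamma_0$ in $Y$. Since $H^*(Y)\to H^*(\tilde X)$ is surjective, we may arrange that $\Gamma-\Gamma_0$ is a Borel--Moore boundary in $\tilde X$.

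The dual of $H^{2q-1}(X)$ is the kernel of $H^{2k+1}(Y)\to H^{2k+1}(D)$. By strictness of $d$ for the Hodge filtration on $D$, every class in $F^{k+1}$ of this kernel is represented by a closed form $\phi\in F^{k+1}$ whose pullback to $D$ is zero. It is enough to show that $\int_{\Gamma_0}\phi=0$ for every such $\phi$.

Near $D$, the radial homotopy gives $\phi=d\eta$ with $\eta$ vanishing at the points of $D$. In the Euclidean metric on $\tilde X$, a smooth $j$-form on $Y$ is $O(|x|^{-j})$. It is $O(|x|^{-j-1})$ if its pullback to $D$ vanishes. Thus
\[
\eta=O(|x|^{-2k-1}),\qquad\partial\eta=O(|x|^{-2k-2}).
\]
Let $\chi(x)$ and $\psi(t)$ be rescaled cutoff functions, with $\chi=0$ for $|x|\leq R$ and $\chi=1$ for $|x|\geq2R$, and with $\psi=1$ for $|t|\leq R$ and $\psi=0$ for $|t|\geq2R$. The closed form
\[
\phi_R=\phi-d(\chi\eta)=(1-\chi)\phi-d\chi\wedge\eta
\]
has compact support in $\tilde X$. So
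\[
\int_\Gamma\phi_R=\int_{\Gamma_0}\phi-\int_{Z'}\chi\eta\longrightarrow\int_{\Gamma_0}\phi\qquad(R\to\infty).
\]
Put $g=(t-1)/t$, and take the branch of $\log g$ on $\C\setminus[0,1]$ which vanishes at infinity. Stokes' theorem on $W$ gives
\[
\pm2\pi i\int_\Gamma\phi_R=\int_W\psi\,d\log g\wedge\phi_R+\int_W\log g\,d\psi\wedge\phi_R .
\]
For reasons of type, $d\log g\wedge\phi$ vanishes on $W$. Since $d\log g=\partial\log|g|^2$, the first integral equals
\[
\pm\int_W\log|g|^2\,\partial(\psi\,d\chi\wedge\eta).
\]
The integrand is supported in $B_{3R}$ and is $O(\lambda R^{-2k-3})$. So the first integral is $O(R^{\rho-1})$.

In the second integral $|\log g|\leq C/R$, and the term containing $d\chi\wedge\eta$ is again $O(R^{\rho-1})$. Put $u=\log(1+|x|^2)+|t|^2/R^2$. The form $d\psi\wedge\phi$ is uniformly bounded for the K\"ahler metric $dd^cu$. Applying Lemma \ref{CLN} $k+1$ times with $v=-1$ gives
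\[
\int_{|W|\cap B_{3R}}(dd^cu)^{k+1}=O(R^\rho\log^{k+1}R).
\]
Since $\rho<1$, both integrals tend to zero. This proves (1).
\end{proof}

\appendix
\section{Hochschild Homology of Schatten Ideals}\label{app}

We prove Proposition \ref{HH}. The tensor products in its statement are algebraic and over $\Q$. The point is that block sums of operators nevertheless allow us to add infinitely many chains.

\subsection{Reductions}

\begin{lemma}\label{fact}
Given finitely many elements $m_i\in\Lp^p(c_i,c)(S_i)$, there is a constant positive injective operator $\kk\in\Lp^p(c,c)$ such that $m_i=\kk b_i$, with $b_i\in\B(c_i,c)(S_i)$.
\end{lemma}
\begin{proof}
Let $x_\nu$ run through the nonzero coefficients of the $m_i$ and one positive injective element of $\Lp^p(c,c)$. Put $\kk^2=\sum x_\nu x_\nu^*/\|x_\nu\|_p$. By Douglas' lemma, $x_\nu=\kk y_\nu$ with $\|y_\nu\|\leq\|x_\nu\|_p^{1/2}$.
\end{proof}

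In particular $\Lp^p(S)$ is a filtered union of free right $\B(S)$-modules. It is therefore flat, and by taking adjoints it is also flat on the left. Writing $\kk$ as a product of its powers shows that
\[
\Lp^p(S)\otimes_{\B(S)}\Lp^{p'}(S\times S')=\Lp^{p''}(S\times S'),\qquad1/p''=1/p+1/p'.
\]
This includes the case $\Lp^\infty=\B$.

Put $\Sigma=S\times S'\times S$, and regard $M_p=\Lp^p(\Sigma)$ as a $\B(S)$-bimodule through the outer variables.

\begin{lemma}\label{main}
The system $\{HH_k(\B(S),M_p)\}$ is pro-zero for $k>0$. For $k=0$, the map $m\mapsto\tr m(s,s',s)$ is a pro-isomorphism onto $C^\infty(S\times S')$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{HH}, assuming Lemma \ref{main}]
Let $\Sigma'$ be $S$ or $\Sigma$. The normalized bar resolution of $\D_p(S)$ relative to $\B(S)$ gives a spectral sequence
\[
E^1_{n,j}=HH_j\bigl(\B(S),\Lp^{p/n}(\Sigma')\oplus\Lp^{p/(n+1)}(\Sigma')\bigr)\Longrightarrow HH_{n+j}(\D_p(S),\D_p(\Sigma')),
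\]
where $\Lp^{p/0}=\B$.

We use a swindle of Wodzicki. Let $\mathsf d$ be the diagonal operator with eigenvalues $2^{-i}$ of multiplicity $2^i$, for $i\geq0$. It lies in $\Lp^a$ for all $a>1$, and $\mathsf d\cong1\oplus\frac12\mathsf d\oplus\frac12\mathsf d$. The maps $b\mapsto b\otimes1$ and $m\mapsto m\otimes\mathsf d$ induce an endomorphism $\mu$ of $HH_*(\B(S),\Lp^a(\Sigma'))$ with $\mu=1+\mu$. These groups therefore vanish for $1<a\leq\infty$. This proves (1).

Now take $\Sigma'=\Sigma$. By Lemma \ref{main}, the $E^1$-page is pro-isomorphic to a single row. That row is $C^\infty(S\times S')$ tensored with the Hochschild complex of $\Q$ regarded as a nonunital algebra. So $HH_*(\D_p(S),\D_p(\Sigma))$ is pro-isomorphic, by $\tau$, to $C^\infty(S\times S')$ in degree zero. This is also the continuous Hochschild homology of $C^\infty(S)$ with coefficients in $C^\infty(\Sigma)$. Statement (2) follows by applying $\tau$ to the bar resolutions $\D_p(S^{\bullet+2})\to\D_p(S)$ and $C^\infty(S^{\bullet+2})\to C^\infty(S)$ of the coefficient bimodules.
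\end{proof}

\subsection{Infinite chains}
For a bimodule which is a $\Q$-vector space, Hochschild homology over $\Q$ agrees with Mac Lane homology. The latter is the homology of the twisted arrow category of the finitely generated projective modules, or of any full subcategory containing the free ones \cite[Chapter 13]{Lo}, \cite{BW}. In our case this reads
\[
HH_*(\B(S),M_p)=H_*(\E,M_p).
\]
The objects of $\E$ are the families $f\in\B(c,c')(S)$, for Hilbert spaces $c,c'$. A morphism $f\to g$ is a pair $(a,b)$ of such families with $f=bga$. The coefficients are $M_p(f)=\Lp^p(c',c)(\Sigma)$, with $(a,b)$ acting by $m\mapsto amb$.

From now on $p\leq1$. Given a set $Y$ with a notion of bounded subset, let $\ell^p(Y;M)$ be the group of formal sums $\sum\lambda_y[y]m_y$ in which the $y$ and the $m_y$ are bounded and $\lambda\in\ell^p$. Applied to the nerve of $\E$, this gives a completed chain complex $\ell^p(\E;M_p)$.

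\begin{lemma}\label{sum}
Let $p'\leq1$ and $p<p'/(k+3)$. A class in $H_k(\E,M_p)$ which bounds in $\ell^p(\E;M_p)$ vanishes in $H_k(\E,M_{p'})$.
\end{lemma}
\begin{proof}
Put $n=k+1$. The $k$-th homology of a simplicial abelian group $A$ is that of the complex $\bigoplus_JA_{|J|-1}$, where $J$ runs through the nonempty subsets of $\{0,\dots,n\}$ \cite[Lemma 1.2.4.17]{Lu}. We may therefore work with simplices $y:J\to\E$. Write our finite cycle as $z=\partial w$, with $w$ a completed chain.

Label the edges $y(i)\to y(j)$, $i\leq j$, which occur in $z$ and $w$ by distinct integers. Do this so that the edges of the term of $w$ with the $l$-th largest $|\lambda_y|$ have labels $O(l)$.

Let $\Lambda$ be the lattice with coordinates $x_{ij}$, $0\leq i\leq j\leq n$. Let $Z_J\subseteq\Lambda$ consist of the $x$ whose coordinates with $i,j\in J$ label a simplex $y_x:J\to\E$. Let $G_J\subseteq\Lambda$ be the sublattice spanned by the remaining coordinates. It acts freely on $Z_J$, and the quotient is the set of labelled $J$-simplices. For $J'\subseteq J$ we have $Z_J\subseteq Z_{J'}$ and $G_J\subseteq G_{J'}$.

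Let $\mathcal I$ be the category with objects $J$ and with $\mathrm{Hom}(J,J')=G_{J'}$ for $J'\subseteq J$, composition being addition. Define $\Pi:\mathcal I\to\E$ by the Hilbert sum
\[
\Pi(J)=\bigoplus_{x\in Z_J}y_x(\min J).
\]
The morphism $g:J\to J'$ maps the summand $x$ to the summand $x+g$ by the edge of $y_x$ from $\min J$ to $\min J'$. This is bounded because it is injective on indices.

Let $\mathcal N_r(J)$ consist of the sums $\sum_{x\in Z_J}\lambda_x[x]m_x$, with $m_x\in M_{p'}(y_x(\min J))$ bounded and
\[
\sum(1+|x|)^r|\lambda_x|^{p'}<\infty .
\]
Define $\overline{\mathcal N}_r(J)$ in the same way on $Z_J/G_J$. Block sum is a natural map $\mathcal N_0\to M_{p'}\circ\Pi$. Our assumption on $p$ ensures that $w$ lies in $\overline{\mathcal N}_{n+1}$.

The homology of $G_J$ with coefficients in $\mathcal N_r(J)$ is computed by a Koszul complex, which is augmented to $\overline{\mathcal N}_r(J)$. Partial summation along the coordinates contracts the augmented complex at the cost of replacing $r$ by $r-1$. Filter by $|J|$, which takes $n+1$ values. It follows that on the fiber of
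\begin{equation}\label{aug}
C_*(\mathcal I,\mathcal N_r)\longrightarrow\bigoplus_J\overline{\mathcal N}_r(J)[\,|J|-1\,],
\end{equation}
passing from $r=n+1$ to $r=0$ is zero on homology.

For finite sums, the analogue of \eqref{aug} is a quasi-isomorphism. So $z$ lifts to a class $\tilde z$ with finite support. Since $z=\partial w$, the class $\tilde z$ dies in $H_k(\mathcal I,\mathcal N_0)$. On finite sums, the inclusions $y_x(\min J)\to\Pi(J)$ form a natural transformation on the category of pairs $(J,x)$. Hence $\Pi_*\tilde z=z$, and so $z=0$ in $H_k(\E,M_{p'})$.
\end{proof}

\subsection{The Breen--Deligne resolution}
Every abelian group $V$ has a functorial resolution $Q(V)$ whose terms are finite sums of groups $\Z[V^n]$, beginning with $\Z[V]$ \cite[Theorem 4.5]{Sch}. Its differentials are combinations of maps given by integer matrices. By projectivity there is a homotopy of the same kind
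\begin{equation}\label{add}
Q(\phi+\psi)\simeq Q(\phi)+Q(\psi)
\end{equation}
for any two homomorphisms $\phi,\psi$.

For an object $f:c\to c'$ of $\E$, put $V=c(S)$ and $W=(c')^*(S'\times S)$. Let $\hat Q(f)$ be obtained from $Q(V)$ by replacing each $\Z[V^n]$ by $\ell^p(V^n;W)$. It has a natural augmentation to $M_p(f)$, given by $[v]w\mapsto v\otimes w$.

\begin{lemma}\label{exact}
Let $\kk\in\Lp^p(c,c)$ be constant and positive. Then the morphism $(\kk,1):f\kk\to f$ induces zero on the homology of the augmented complex $\hat Q\to M_p$.
\end{lemma}
\begin{proof}
We begin with scalars. For $A=\Z,\R,\R/\Z$, let $L(A)$ be obtained from $Q(A)$ by replacing $\Z[A^n]$ by $\ell^p(\mathbb N\times A^n;W)$. Consider the category of sets with bounded subsets, with all maps which preserve boundedness. On it the three groups represent a short exact sequence of presheaves, because $\R\to\R/\Z$ has a bounded section. The complexes $Q(A)$ are resolutions of these presheaves by projectives. Thus $L(\Z)\to L(\R)\to L(\R/\Z)$ is an exact triangle.

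On $L(\R/\Z)$, the map $1-\frac12Q(2)$ is null-homotopic by \eqref{add} and invertible by the geometric series. So this complex is acyclic. Bounded subsets of $\Z^n$ are finite, so $L(\Z)$ resolves $\ell^p(\mathbb N;W)$. Hence so does $L(\R)$.

Now let $z$ be a cycle of the augmented complex which lies in $\hat Q$. Choose a positive rapidly decreasing sequence $\mu_\nu$ such that the vectors $x=\sum\varepsilon_\nu x_\nu$ occurring in $z$ satisfy $\|x_\nu\|\leq\mu_\nu^2$. Let $u_i$ be orthonormal eigenvectors of $\kk$, with eigenvalues $a_i$. Index the pairs $(i,\nu)$ by $l=1,2,\dots$ in decreasing order of $a_i\mu_\nu$. Choose $\kappa\in\ell^p$ with
\[
\kappa_1=1,\qquad\kappa_{l+1}\in\{\kappa_l,\kappa_l/2\},\qquad a_i\mu_\nu\leq C\kappa_l .
\]
Put
\[
v_l=\mu_\nu\varepsilon_\nu u_i,\qquad\phi_l(x)=\frac{a_i\langle x_\nu,u_i\rangle}{\kappa_l\mu_\nu},\qquad T_l=\kappa_l^{-1}\sum_{j\geq l}\kappa_jv_j\phi_j .
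\]
Then $T_1=\kk$. The $v_l$ are bounded, and the $\phi_l$ and $T_l$ are uniformly bounded on the vectors occurring in $z$. At most two applications of \eqref{add} give
\[
\kappa_lQ(T_l)z\sim\kappa_lQ(v_l\phi_l)z+\kappa_{l+1}Q(T_{l+1})z .
\]
Each homology is $\kappa_l$ times a chain bounded uniformly in $l$, so their sum converges. Therefore $Q(\kk)z$ is homologous to $\sum_lQ(v_l)\kappa_lQ(\phi_l)z$. The family $(\kappa_lQ(\phi_l)z)_l$ is a cycle of the augmented complex $L(\R)$, so it is a boundary. Thus $Q(\kk)z$ is a boundary.

Finally, let $m\in M_p$, and choose $\mu_\nu$ according to the expansion of $m$ in its first variable. The formula $\kk m=\sum\kappa_lv_l\otimes(\phi_l\otimes1)m$ shows that $\kk m$ lies in the image of the augmentation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
The trace is clearly surjective. Let $z\in H_k(\E,M_{p/(k+2)})$, and assume that its trace is zero if $k=0$. By Lemma \ref{sum}, it is enough to show that $z$ bounds in $\ell^p(\E;M_p)$.

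By subdivision, $z$ comes from a diagram $(f_x)$ indexed by a finite poset, with transition maps $(a_{yx},b_{yx})$. Consider a cycle on such a diagram with coefficients in $M_{p/(j+1)}$, where $j\geq1$. Proceeding along the poset, use Lemma \ref{fact} to choose positive injective operators $\kk_x\in\Lp^p$ with two properties. First, $a_{yx}\kk_y=\kk_xa'_{yx}$ for all $y<x$. Second, each coefficient at $x$ lies in $\kk_xM_{p/j}$. Since the $\kk_x$ are injective, $(f_x\kk_x)$ is a diagram, and our cycle lifts to it with coefficients in $M_{p/j}$.

Repeat this $k+1$ times, starting with $z$. By Lemma \ref{exact}, each step is zero on the homology functors of the cone of $\hat Q\to M_p$. The composite is therefore zero on the $k$-th hyperhomology of this cone. Hence the image of $z$ in $H_k(\E,M_p)$ lifts to $H_k(\E,\hat Q)$.

It remains to compute the homology of the completed double complex of $\E$ with coefficients in $\hat Q$. The column belonging to $\Z[V^n]$ is the completed complex of the category of pairs $(f,v)$, with $v\in\B(\R^n,c)(S)$ and with coefficients $W$. The natural morphisms
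\[
(f,v)\longleftarrow(fv,1)\longrightarrow(1_{\R^n},1)
\]
preserve boundedness. They contract this column onto $C^\infty(S'\times S)^n$, by $w\mapsto wfv$. The resulting row computes the Mac Lane homology of $\Z$ with coefficients in the $\Q$-vector space $C^\infty(S'\times S)$. Its homology is therefore that space in degree zero, and the identification is the trace. So the lift of $z$ bounds in the completed double complex. Applying the augmentation shows that $z$ bounds in $\ell^p(\E;M_p)$.
\end{proof}

\end{document}
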